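\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{notation}{Notation}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Shadowing measures by direct minimization]{Positive entropy shadowing measures of a-priori unstable Lagrangians by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Slijep\v{c}evi\'{c} on a-priori unstable Lagrangians with two and a half degrees of freedom. If the minima of the Peierls barrier are topologically non-degenerate along an interval of frequencies, then each closed subset of that interval is exactly the set of frequencies of the invariant tori in the support of some ergodic measure of positive entropy. The original proof controls a parabolic gradient flow on an unbounded domain. We minimize the action directly, under one closed constraint per jump, and show by a single comparison that no constraint is active. The measure is then a lift of a Bernoulli measure to the closure of one orbit. Several technical assumptions of the original theorem are not needed.
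\end{abstract}

\maketitle

\section{Introduction}

Consider a Lagrangian system with a one-parameter family of partially hyperbolic invariant tori. Orbits may drift along the family by making successive homoclinic jumps, as Arnold discovered in \cite{Arnold}. Beyond individual orbits, one can ask for invariant measures carried by such motions, and how freely the tori in their support can be prescribed.

Geometric constructions start from transversal intersections of invariant manifolds. See \cite{Bernard10} for a survey, and \cite{NP,Paradela} for ergodic measures with large support in perturbations of product maps. Variational constructions go back to Mather \cite{Mather} and Bessi \cite{Bessi}, and were developed for example in \cite{Bernard96,BBB,CY}. They use non-degeneracy of minima of the action, and mostly concern finitely many jumps.

For a forced pendulum coupled to a rotator, Slijep\v{c}evi\'{c} \cite{S} showed that any closed set of tori can be prescribed, assuming neither transversality nor a perturbative regime. He relaxes an approximate orbit along the formal gradient of the action, which is a parabolic system on the line. To confine this flow he uses sub- and super-solutions, weighted estimates of three derivatives, an infinite-dimensional Morse--Sard theorem and a parity lemma. A further theory of the induced flow on measures produces the invariant measure. We know of no other proof.

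Our purpose is to prove this theorem using only the direct method, the winding number of a plane loop, and textbook ergodic theory.

\subsection{Statement of the main result}
Let $\T=\R/2\pi\Z$, $q=(u,v)$, and
\[
L(q,\dot q,t)=\tfrac12\dot u^2+\tfrac12\dot v^2+V(u,v,t),\qquad V=\ve(1-\cos u)\bigl(1-\mu f(u,v,t)\bigr).
\]
We assume throughout:
\begin{itemize}
\item[(A1)] $f$ is $C^2$, $2\pi$-periodic in each variable, and $|f|\le1$;
\item[(A2)] $0<\ve\le1$ and $0\le\mu\le1/16$.
\end{itemize}
The Euler--Lagrange equation
\begin{equation}\label{EL}
\ddot q=\partial_qV(q,t)
\end{equation}
defines a complete flow $\phi$ on $\T^2\times\R^2\times\T$. For every $\omega\in\R$ the two-dimensional torus $\T_\omega=\{u=0,\ \dot u=0,\ \dot v=\omega\}$ is invariant. Put
\[
L_\omega=\tfrac12\dot u^2+\tfrac12(\dot v-\omega)^2+V\ge0,\qquad \cA_\omega(q)=\int_\R L_\omega(q,\dot q,t)\,dt .
\]
A \emph{transition} is a curve $q\in H^1_{\rm loc}(\R)^2$ with $u(-\infty)=0$ and $u(+\infty)=2\pi$. A \emph{crossing} of a curve is a point $(t,v(t))\in\R^2$ such that $u(t)=\pi$. The Peierls barrier is
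\[
S_\omega(x)=\inf\{\cA_\omega(q):\ q\text{ is a transition with a crossing at }x\},\qquad x\in\R^2 .
\]
Every transition has a crossing, so $m_\omega:=\inf S_\omega$ is the infimum of $\cA_\omega$ over all transitions. The non-degeneracy condition on an interval $[\omega^-,\omega^+]$ is the following.
\begin{itemize}
\item[(S1)] There are $\Delta_0,R>0$ such that, for all $\omega\in[\omega^-,\omega^+]$, every global minimum point of $S_\omega$ has a closed neighbourhood $\mathcal N$ of diameter at most $R$ with $S_\omega\ge m_\omega+3\Delta_0$ on $\partial\mathcal N$.
\end{itemize}

\begin{thm}\label{t:main}
Let $[\omega^-,\omega^+]$ satisfy {\rm(S1)}, and let $\cO\subset[\omega^-,\omega^+]$ be closed. Then $\phi$ has a compactly supported, ergodic, invariant Borel probability measure $\nu$ of positive entropy such that
\[
\T_\omega\subset\supp\nu\quad\text{for }\omega\in\cO,\qquad \T_\omega\cap\supp\nu=\emptyset\quad\text{for }\omega\in\R\setminus\cO .
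\]
\end{thm}

\begin{remarks}
(1) This contains the main theorem of \cite{S}, Theorem 1.1 there. That theorem assumes in addition $f\in C^{4+\gamma}$, $|f_v|\le1$, $16\mu\le\ve$ and $R\sqrt\ve\le1/144$. It formally allows $\ve=0$, but then $S_\omega\equiv0$ and (S1) fails. The estimates of entropy and drift in \cite[Theorem 1.2]{S} are a separate result, which we do not reprove.

(2) For rational $\omega$ the torus $\T_\omega$ is not minimal, so an invariant set can meet it without containing it. The argument in Section \ref{s:support} gives the whole torus for all $\omega\in\cO$.
\end{remarks}

\subsection{Structure of the proof and notation}
In Section \ref{s:hom} we enclose the crossings of a minimizing transition in a window, on whose boundary the barrier is high. Minimizing over curves that pass through a sequence of windows is Bessi's idea \cite{Bessi}. Modifying one jump at a time, with estimates independent of the number of jumps, is familiar from Mather's connecting orbits \cite{Mather} and from multibump constructions such as S\'er\'e's \cite{Sere}.

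One difficulty is that a minimizer forced to touch the plane $u=\pi$ might bounce off it. In perturbative settings the sign of $\dot u$ is known and excludes this; compare \cite[Section 2.1]{Bernard10}. In Section \ref{s:constraint} we require instead that the curve link the boundary of the window. This replaces the parity count of \cite[Section 12 and Appendix D]{S}, which suggested it. We also require the curve to visit a small neighbourhood of $u\in2\pi\Z$ at \emph{some} time on each side of the window. We can cut and paste at these times without disturbing the neighbouring constraints, and this gives the shadowing theorem of Section \ref{s:shadow}.

In Sections \ref{s:measure} and \ref{s:support} we apply the shadowing theorem once, to a transitive binary sequence. As in \cite[Section 13]{S}, the length of a pause between jumps determines its frequency.

\begin{notation}
We fix $[\omega^-,\omega^+]$ satisfying (S1). Until Section \ref{s:support}, $\omega$ lies in this interval. Set
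\[
\varpi=\max\{|\omega^-|,|\omega^+|,1\},\qquad A=10\sqrt\ve,\qquad B=250/\sqrt\ve,
\]
and fix $\delta>0$ with
\begin{equation}\label{delta}
14\delta^2<\min\{3\Delta_0,\sqrt\ve\}.
\end{equation}
The constants $r,\ell,M,T$ are chosen later, in this order, and do not depend on $\omega$. By (A1) and (A2),
\begin{equation}\label{V}
\tfrac{15}{16}\ve(1-\cos u)\le V\le\tfrac{17}{16}\ve(1-\cos u).
\end{equation}
\end{notation}

\vspace{2ex}
\centerline{I: CONSTRUCTION OF SHADOWING ORBITS}

\section{Minimizing transitions and their windows}\label{s:hom}

We first bound transitions of small action, and then construct the windows. This is the only section in which (S1) is invoked.

\begin{lemma}\label{l:bounds}
Let $q$ be a transition with $\cA_\omega(q)\le A$. Let $u(\tau)=\pi$ and $w=u-2\pi\mathbf 1_{(\tau,\infty)}$. Then:
\begin{itemize}
\item[(i)] $|w|\le3\pi/2$ and $\int_\R w^2\,dt\le B$;
\item[(ii)] $|\tau'-\tau|\le B$ whenever $u(\tau')=\pi$;
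\item[(iii)] $|v(t)-v(t')|\le\varpi|t-t'|+\sqrt{2A|t-t'|}$ for all $t,t'$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{V},
\[
L_\omega\ge\tfrac12\dot u^2+\tfrac{15}{8}\ve\sin^2(u/2)\ge\tfrac12\sqrt{15\ve}\,|\sin(u/2)|\,|\dot u| .
\]
Suppose $|w|>3\pi/2$ somewhere. Then, besides running through $(0,2\pi)$, the function $u$ runs two more times through one of $(-\pi,0)$, $(\pi/2,\pi)$, $(\pi,3\pi/2)$, $(2\pi,3\pi)$. The integral of $|\sin(u/2)|\,du$ is $4$ over $(0,2\pi)$, and at least $\sqrt2$ over each of these four intervals. Hence $\cA_\omega(q)\ge\frac12\sqrt{15\ve}\,(4+2\sqrt2)>A$, a contradiction.

For $|w|\le3\pi/2$ we have $1-\cos w\ge4w^2/(9\pi^2)$, so $V\ge\ve w^2/25$. This proves (i). For (ii), apply (i) to both $\tau$ and $\tau'$. Between them $\pi/2\le u\le3\pi/2$, so $w^2\ge1$ there. Finally, (iii) is the Cauchy--Schwarz inequality for $\dot v-\omega$.
\end{proof}

\begin{lemma}\label{l:window}
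There is $r>0$ such that for every $\omega$ there are a transition $q_\omega$ and an open set $W_\omega$, with $\overline W_\omega\subset(-r,r)^2$, satisfying:
\begin{itemize}
\item[(i)] $\cA_\omega(q_\omega)=m_\omega<9\sqrt\ve$;
\item[(ii)] all crossings of $q_\omega$ lie in $W_\omega$;
\item[(iii)] $S_\omega\ge m_\omega+3\Delta_0$ on $\partial W_\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Testing with $u=4\arctan e^{\kappa t}$ and $v=\omega t$, where $\kappa^2=17\ve/16$, gives $m_\omega\le8\kappa<9\sqrt\ve$.

Take a minimizing sequence of transitions with action at most $A$. After translations of $(t,v)$ by elements of $(2\pi\Z)^2$, each has a crossing in $[0,2\pi]^2$. Along a subsequence the curves converge locally uniformly and weakly in $H^1_{\rm loc}$ to some $q_\omega=(u,v)$, and these crossings converge to a crossing $(\tau,v(\tau))$. By lower semicontinuity, $\cA_\omega(q_\omega)\le m_\omega$. By Lemma \ref{l:bounds}(i) and Fatou's lemma, $u-2\pi\mathbf 1_{(\tau,\infty)}\in L^2$. Since also $\dot u\in L^2$, the curve $q_\omega$ is a transition, and (i) follows.

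By Lemma \ref{l:bounds}, the crossings of $q_\omega$ form a compact subset of $[-r_0,r_0]^2$, where $r_0=2\pi+\varpi B+\sqrt{2AB}$. Each of them is a global minimum point of $S_\omega$. Cover them by the interiors of finitely many of their neighbourhoods $\mathcal N_i$ from (S1), and let $W_\omega$ be the union of these interiors. Then $\partial W_\omega\subset\bigcup_i\partial\mathcal N_i$, and we can take $r=r_0+R+1$.
\end{proof}

\section{The constraint}\label{s:constraint}

In this section we define a closed set of curves which contains its transitions of nearly minimal action in its interior.

The function $d_\omega(x)=\dist(x,\R^2\setminus W_\omega)-\dist(x,W_\omega)$ is Lipschitz. It is positive on $W_\omega$, zero on $\partial W_\omega$, and negative elsewhere. For a continuous curve $q$ consider the path
\[
t\longmapsto u(t)-\pi+i\,d_\omega(t,v(t))\in\mathbb C,\qquad -r\le t\le r .
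\]
Both its endpoints lie in the open lower half-plane. Joining them by a segment, we obtain a loop $\zeta_q$ which depends continuously on $q|_{[-r,r]}$ in the uniform norm. The loop passes through $0$ exactly when $q$ has a crossing in $\partial W_\omega$. It meets the ray $i[0,\infty)$ exactly when $q$ has a crossing in $\overline W_\omega$.

Set
\[
\ell=r+B/\delta^2+1,\qquad M=r+2\varpi\ell+2\sqrt{A\ell}.
\]
Let $\cC_\omega$ be the set of all $q\in C([-\ell,\ell],\R^2)$ such that:
\begin{itemize}
\item[(C1)] $|u(a)|\le\delta$ and $|v(a)|\le M$ for some $a\in[-\ell,-r]$;
\item[(C2)] $\zeta_q$ passes through $0$, or has non-zero winding number around $0$;
\item[(C3)] $|u(b)-2\pi|\le\delta$ and $|v(b)|\le M$ for some $b\in[r,\ell]$.
\end{itemize}
This set is closed in the uniform norm. Indeed, $a$ and $b$ range over compact intervals, and the negation of (C2) is an open condition. For a curve with a larger domain, $q\in\cC_\omega$ refers to its restriction.

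\begin{lemma}\label{l:interior}
{\rm(i)} Let $q$ be a transition satisfying {\rm(C2)} with $\cA_\omega(q)\le m_\omega+14\delta^2$. Then $q$ is an interior point of $\cC_\omega$, and $|v|<M$ on $[-\ell,\ell]$.

{\rm(ii)} $q_\omega\in\cC_\omega$.
\end{lemma}

\begin{proof}
(i) By \eqref{delta}, $\cA_\omega(q)<m_\omega+3\Delta_0$, so $q$ has no crossing in $\partial W_\omega$. Thus $\zeta_q$ avoids $0$ and has non-zero winding number, and the same is true for all nearby curves. Such a loop meets every ray from $0$, so $q$ has a crossing $(\tau,v(\tau))\in W_\omega\subset(-r,r)^2$.

Again by \eqref{delta}, $\cA_\omega(q)\le A$, so Lemma \ref{l:bounds} applies. Its part (iii) gives $|v|<M$ on $[-\ell,\ell]$. The intervals $[-\ell,-r]$ and $[r,\ell]$ are longer than $B/\delta^2$, so by its part (i) each contains a time at which $|w|<\delta$. Hence (C1) and (C3) hold with strict inequalities.

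(ii) All crossings of $q_\omega=(u,v)$ lie in $W_\omega$. Therefore $u(-r)<\pi<u(r)$, and the path defining $\zeta_{q_\omega}$ avoids the ray $i(-\infty,0]$. The closing segment crosses this ray exactly once, transversally. So the winding number is $\pm1$, and (i) applies.
\end{proof}

\section{The shadowing theorem}\label{s:shadow}

Fix $T\in2\pi\mathbb N$ with
\begin{equation}\label{T}
\delta\sqrt T\ge2M+2\varpi\ell .
\end{equation}
As $\delta<1$ and $\ell>250$, this implies $T\ge4\ell$ and $\delta\sqrt T\ge8\pi$. An \emph{itinerary} is a sequence $(t_k,v_k,\omega_k)_{k\in\Z}$ with $t_k,v_k\in2\pi\Z$ and $\omega_k\in[\omega^-,\omega^+]$, such that $T_k:=t_{k+1}-t_k\ge T$ and
\begin{equation}\label{itin}
|v_{k+1}-v_k-\omega T_k|\le\delta\sqrt{T_k}\qquad\text{for }\omega=\omega_k\text{ and for }\omega=\omega_{k+1}.
\end{equation}
We write $I_k=[t_{k-1}+\ell,\,t_{k+1}-\ell]$.

\begin{thm}\label{t:shadow}
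For every itinerary there is a solution $q:\R\to\R^2$ of \eqref{EL}, with bounded velocity, such that for all $k$
\begin{equation}\label{shadow}
\int_{I_k}L_{\omega_k}\,dt\le A,\qquad |u-(2k+1)\pi|\le\frac{5\pi}2\ \text{ on }I_k,\qquad |v(t_k)-v_k|\le M .
\end{equation}
\end{thm}

The proof uses two elementary test curves. A \emph{ramp} is an affine motion of $u$, lasting unit time, between a multiple of $2\pi$ and a point within $\delta$ of it. By \eqref{V}, a ramp contributes at most $\frac12\delta^2+\frac{17}{96}\delta^2\le\delta^2$ to $\int(\frac12\dot u^2+V)\,dt$, whatever $v$ does.

Now take two points whose $u$-coordinates are within $\delta$ of the same multiple of $2\pi$, and whose $v$-coordinates are $p$ and $p'$. A \emph{bridge} of duration $D\ge2$ joins them as follows: $v$ is affine, while $u$ follows a ramp to that multiple, rests there, and leaves by a second ramp. Along a bridge,
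\begin{equation}\label{bridge}
\int L_\omega\,dt\le2\delta^2+\frac{(p'-p-\omega D)^2}{2D}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:shadow}]
Write $q^{(k)}(t)=q(t+t_k)-(2\pi k,v_k)$. These translations preserve the action. Given $N$, we minimize $\int L\,dt$ over the $H^1$ curves on $[t_{-N-1}+\ell,\,t_{N+1}-\ell]$ which go from $(-2\pi N,v_{-N-1})$ to $(2\pi(N+1),v_{N+1})$ and satisfy
\[
q^{(k)}\in\cC_{\omega_k}\qquad\text{for all }|k|\le N .
\]
Such curves exist: join translates of the $q_{\omega_k}|_{[-\ell,\ell]}$ by segments. The constraints are closed under uniform convergence, so the direct method gives a minimizer $q$.

\smallskip
\emph{Comparison.} Fix $|k|\le N$. Let $s\in[t_{k-1}+r,t_{k-1}+\ell]$ be a time provided by (C3) for the index $k-1$. Let $s'\in[t_{k+1}-\ell,t_{k+1}-r]$ be a time provided by (C1) for the index $k+1$. If one of these indices is out of range, use the corresponding endpoint of the domain, which satisfies the same inequalities. Let $a,b$ be times provided by (C1) and (C3) for $q_{\omega_k}$.

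Define $\tilde q$ by $\tilde q=q$ outside $(s,s')$, by $\tilde q^{(k)}=q_{\omega_k}$ on $[a,b]$, and by bridges on $[s,t_k+a]$ and $[t_k+b,s']$. Then $\tilde q$ satisfies the $k$-th constraint. It also satisfies all the others, because those with smaller index can be verified using only times $\le s$, and those with larger index using only times $\ge s'$.

The first bridge has duration $D\in[T_{k-1}-2\ell,T_{k-1}]$, so $D\ge T_{k-1}/2$. By \eqref{itin} and \eqref{T},
\[
|p'-p-\omega_kD|\le\delta\sqrt{T_{k-1}}+2M+2\varpi\ell\le2\delta\sqrt{T_{k-1}} .
\]
By \eqref{bridge}, its $L_{\omega_k}$-action is at most $6\delta^2$. The same holds for the second bridge, with $T_k$ in place of $T_{k-1}$. Since $L-L_{\omega_k}$ is a total derivative, minimality of $q$ gives
\begin{equation}\label{compare}
\int_s^{s'}L_{\omega_k}(q,\dot q,t)\,dt\le\int_s^{s'}L_{\omega_k}(\tilde q,\dot{\tilde q},t)\,dt\le m_{\omega_k}+12\delta^2 .
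\end{equation}

\emph{No constraint is active.} Extend the restriction of $q^{(k)}$ to $[s-t_k,s'-t_k]$ to a transition, using one ramp at each end and $\dot v=\omega_k$ outside this interval. The transition agrees with $q^{(k)}$ on $[-\ell,\ell]$, so it satisfies (C2). By \eqref{compare}, its action is at most $m_{\omega_k}+14\delta^2\le A$. By Lemma \ref{l:interior}(i), $q^{(k)}$ is an interior point of $\cC_{\omega_k}$ and $|v(t_k)-v_k|\le M$. As $I_k\subset[s,s']$, the other two bounds in \eqref{shadow} follow from \eqref{compare} and Lemma \ref{l:bounds}(i).

This holds for every $|k|\le N$. Hence all small variations of $q$ with fixed endpoints are admissible, and $q$ solves \eqref{EL}.

\smallskip
\emph{The limit $N\to\infty$.} Every unit interval in the domain lies in some $I_k$, so it contains a time at which $|\dot q|\le\varpi+\sqrt{2A}$. Since $|\ddot q|\le\max|\partial_qV|$, the velocities are bounded independently of $N$. So are the positions $q(t_0)$. A subsequence therefore converges in $C^1_{\rm loc}$ to a solution on $\R$, and \eqref{shadow} passes to the limit.
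\end{proof}

\vspace{2ex}
\centerline{II: PROOF OF THE MAIN THEOREM}

\section{Construction of the measure}\label{s:measure}

We choose a single itinerary, and show that the closure of its orbit factors onto a shift.

If $\cO\ne\emptyset$, let $\Sigma=\{0,1\}^\Z$ and let $\beta$ be the Bernoulli measure with equal weights. Choose $\alpha_1,\alpha_2,\ldots\in\cO$ so that each point of some countable dense subset of $\cO$ occurs infinitely often. If $\cO=\emptyset$, let $\Sigma$ be the subshift in which the word $00$ is forbidden, let $\beta$ be its measure of maximal entropy, and put $\alpha_j=\omega^-$. In both cases $\beta$ is ergodic and has positive entropy. Fix $\xi\in\Sigma$ with dense orbit and with infinitely many ones in both directions.

Choose an integer $n\ge6$ with $(\omega^+-\omega^-)T/(n-1)\le\frac12\delta\sqrt T$, and put $\Lambda=nT$. For each $i$ with $\xi_i=1$, take the \emph{burst} of $n$ times
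\[
i\Lambda,\quad i\Lambda+T,\quad\ldots,\quad i\Lambda+(n-1)T,
\]
and let $(t_k)$ list all these times in increasing order. If $i$ and $i+j$ are the positions of consecutive ones, we call $[i\Lambda+(n-1)T,\,(i+j)\Lambda]$ a \emph{pause of type $j$}. Assign the frequency $\omega_k=\alpha_j$ to both its endpoints, and interpolate $\omega_k$ linearly inside each burst. Then $|\omega_{k+1}-\omega_k|\,T_k\le\frac12\delta\sqrt{T_k}$ for all $k$. Since $\delta\sqrt T\ge8\pi$, we can choose $v_k\in2\pi\Z$ successively so that
\[
\tfrac14\delta\sqrt{T_k}\le v_{k+1}-v_k-\omega_kT_k\le\tfrac12\delta\sqrt{T_k}.
\]
This is an itinerary. Let $q$ be a solution given by Theorem \ref{t:shadow}. A pause $P=[t_k,t_{k+1}]$ of type $j$ lies in $I_k\cup I_{k+1}$, so \eqref{shadow} gives
\begin{equation}\label{pause}
\int_PL_{\alpha_j}\,dt\le2A,\qquad\int_P(\dot v-\alpha_j)\,dt\ge\tfrac14\delta\sqrt{|P|}-2M .
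\end{equation}

Let $z_0$ be the point of the phase space given by $q$ at time $0$, let $F=\phi^\Lambda$, and let $K$ be the closure of $\{F^iz_0:i\in\Z\}$. The set $K$ is compact and $F$-invariant, and lies in the section $t=0$.

\begin{lemma}\label{l:code}
There is a continuous surjection $c:K\to\Sigma$ which intertwines $F$ with the shift, such that $c(z_0)=\xi$ and $c(z)$ is the zero sequence whenever $z$ lies on an invariant torus $\T_\omega$, $\omega\in\R$.
\end{lemma}

\begin{proof}
Let $U(z)=\int_0^\Lambda\dot u\,dt$ along the orbit of $z$. This is a continuous function which vanishes on the tori. Let $k(i)$ be the least $k$ with $t_k\ge i\Lambda$. All $t_k$ are multiples of $T$, so $i\Lambda\in I_{k(i)}$. Also $k(i+1)-k(i)=n\xi_i$. By \eqref{shadow},
\[
|U(F^iz_0)-2\pi n\xi_i|\le5\pi .
\]
Thus $U(F^iz_0)\le5\pi$ if $\xi_i=0$, and $U(F^iz_0)\ge7\pi$ if $\xi_i=1$. In particular $U$ takes no value in $(5\pi,7\pi)$ on $K$. Set $c(z)_i=1$ if $U(F^iz)>6\pi$, and $c(z)_i=0$ otherwise. Then $c$ is continuous and equivariant, and its image is the orbit closure of $\xi$, which is $\Sigma$.
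\end{proof}

We lift $\beta$ in the standard way. Since $c$ is a continuous surjection of compact metric spaces, some probability measure on $K$ projects to $\beta$. Averaging along $F$ and passing to a weak$^*$ limit makes it invariant. The invariant lifts form a compact convex set, whose extreme points are ergodic because $\beta$ is. Let $\nu_0$ be one of them, and put
\[
\nu=\frac1\Lambda\int_0^\Lambda\phi^t_*\nu_0\,dt,\qquad\text{so that}\qquad\supp\nu=\bigcup_{0\le t\le\Lambda}\phi^t(\supp\nu_0).
\]
The measure $\nu$ is $\phi$-invariant and compactly supported. It is ergodic, since a $\phi$-invariant set $E$ has $\nu(E)=\nu_0(E)\in\{0,1\}$.

Each $\phi^t_*\nu_0$ is $F$-ergodic and isomorphic to $\nu_0$. Entropy is the integral of the entropies of the ergodic components, and does not increase under factor maps \cite[Chapters 4 and 8]{Walters}. Hence
\[
h_\nu(\phi^\Lambda)=h_{\nu_0}(F)\ge h_\beta>0 .
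\]

\section{The support of the measure}\label{s:support}

It remains to decide which tori the support contains and which it avoids.

\begin{lemma}\label{l:out}
If $\omega\in\R$ and $\T_\omega$ meets $\supp\nu$, then $\omega\in\cO$.
\end{lemma}

\begin{proof}
As $\T_\omega$ is invariant, it contains a point $z\in K$. The zero sequence $c(z)$ lies in $\Sigma$, so $\cO\ne\emptyset$. Write $z=\lim_pF^{i_p}z_0$. By continuity of $c$, for each $N$ and all large $p$, the interval $[i_p\Lambda,(i_p+N)\Lambda]$ lies inside a pause. The frequency $\gamma_p\in\cO$ of this pause does not depend on $N$, and we may assume that $\gamma_p\to\gamma\in\cO$. Along the orbit of $z$ we have $\dot v\equiv\omega$. So the first inequality in \eqref{pause} gives, in the limit, $\frac12N\Lambda(\omega-\gamma)^2\le2A$ for every $N$. Hence $\omega=\gamma$.
\end{proof}

\begin{lemma}\label{l:in}
If $\omega\in\cO$, then $\T_\omega\subset\supp\nu$.
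\end{lemma}

\begin{proof}
The support is closed, so we may assume that $\omega=\alpha_j$ for infinitely many $j$. We identify $\T_\omega$ with $\T^2$ by the coordinates $(v,t)$, and let $H$ be the closure of the subgroup $\{(\omega s,s):s\in\R\}$ of $\T^2$. The orbit closures in $\T_\omega$ are the cosets $(\theta_*,0)+H$ with $\theta_*\in\R$, and they cover $\T_\omega$. Since the support is closed and invariant, it suffices to show that it meets each of them. Fix $\theta_*$.

Let $\alpha_j=\omega$. The word $10^{j-1}1$ has positive $\beta$-measure, so it occurs at positions $0,\ldots,j$ of $c(z)$ for some $z\in\supp\nu_0$. This $z$ is a limit of points $F^iz_0$ whose codes show the same word there. Hence the solution starting at $z$ satisfies \eqref{pause} on $P=[(n-1)T,j\Lambda]$.

By the second inequality in \eqref{pause}, the phase $\theta(t)=v(t)-\omega t$ of this solution increases across $P$ by at least $2\pi(N_j+1)$, for integers $N_j\to\infty$. So, for large $j$, the pause contains $N_j$ non-overlapping intervals $[s,s']$ with
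\[
\theta(s)\equiv\theta_*\pmod{2\pi},\qquad\theta(s')=\theta(s)+2\pi .
\]
By the first inequality, one of them has $\int_s^{s'}L_\omega\,dt\le2A/N_j$. For this interval, Cauchy--Schwarz gives $4\pi^2\le4A(s'-s)/N_j$, so $s'-s\ge1$ when $j$ is large.

The point $y_j=\phi^s(z)$ lies in $\supp\nu$, its $(v,t)$-coordinates lie in $(\theta_*,0)+H$, and its orbit has $L_\omega$-action at most $2A/N_j$ during the next unit of time. Let $y\in\supp\nu$ be a limit point of the $y_j$. Then $L_\omega$ vanishes along the orbit of $y$ for a unit of time, so $y\in\T_\omega$. Its coordinates lie in $(\theta_*,0)+H$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The measure $\nu$ of Section \ref{s:measure} is compactly supported, invariant and ergodic, and has positive entropy. Lemmas \ref{l:out} and \ref{l:in} give the two claims about its support.
\end{proof}

\end{document}
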